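\documentclass[pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{defi}{Definition}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bs}{\bm\sigma}
\newcommand{\bn}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\bl}{\bm\ell}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathbb L}

\begin{document}

\title{Global identifiability of interacting spin networks from a single probe signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the free evolution of one probe spin determines the Hamiltonian of an interacting spin-$1/2$ network whose other spins are maximally mixed and can be neither controlled nor measured. For all but finitely many connected graphs, we prove that one time trace determines almost every two-body Hamiltonian, together with its graph. Uniqueness holds up to unavoidable symmetries, among all connected networks with no more bonds. The result covers every chain or tree of at least 18 spins, as well as large lattices and all-to-all networks. For a network with $N_b$ bonds, $9N_b+3$ sampling points suffice. This is within one of the minimum, whereas the eigensystem realization algorithm needs exponentially many. If the probe admits tomography and a tunable static field, identifiability holds on every connected graph.
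\end{abstract}
\maketitle

\section{Introduction}

Many quantum systems can be reached only through a single spin. A defect in diamond surrounded by unpolarized nuclei is a familiar example~\cite{Abobeih}. Before fitting a model to the signal of such a probe, one needs to know whether two different Hamiltonians could produce the same signal. This is the problem of \textit{Hamiltonian identifiability}.

Early work recovered the couplings of structured chains and networks from a small gateway~\cite{BMN,BM,DiFranco}. Sone and Cappellaro~\cite{SC} combined the eigensystem realization algorithm (ERA)~\cite{ZS} with Gr\"obner bases to test identifiability when only the probe is initialized and measured. They classified four chain models, all of which map to free fermions, and showed that ERA needs twice as many sampling points as the model order. Wang \textit{et al.}~\cite{Wang} proved this classification for every chain length, and Yu \textit{et al.}~\cite{Yu} treated related sensors. For a general interacting network the model order is exponential in the number of spins, and these methods give no answer at large sizes.

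Other results reach interacting systems by using more resources. Controllable systems can be identified up to a unitary transformation~\cite{BY}. Chen, Cotler, and Huang~\cite{CCH} learn generic translation-invariant lattice Hamiltonians from one site, using thermal states of tunable temperature. Liu \textit{et al.}~\cite{Liu} learn inhomogeneous two-body Hamiltonians with one readout qubit, using fast control of the unmeasured spins. Both protocols come with efficiency guarantees. Without control or thermal preparation, Matsuura \textit{et al.}~\cite{Matsuura} fit infinite-temperature probe signals and give a Jacobian condition for local identifiability.

In this paper we prove \textit{global} identifiability in the setting of Ref.~\cite{SC}, for generic inhomogeneous two-body Hamiltonians on all but finitely many connected graphs. We use one initial state, one observable, and no control. The main idea is that the probe signal contains the derivative of the spectrum with respect to a field on the probe. If the spectrum determines the Hamiltonian locally, two Hamiltonians with equal signals must therefore stay indistinguishable under every such field, even though none is applied. This ``virtual'' field can then be passed from spin to spin.

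The local condition on the spectrum is due to Cotler, Penington, and Ranard~\cite{CPR}. They showed that one example establishes it generically, found examples numerically, and suggested induction on the system size as a route to a proof. We carry out such an induction for two-body spin networks.

Section~\ref{sec:prelim} introduces the model and our tools. Section~\ref{sec:test} reduces identifiability to a rank condition, and Sec.~\ref{sec:points} counts the sampling points. In Sec.~\ref{sec:examples} we prove the rank condition for trees, lattices, complete graphs, and finally all large connected graphs. Sections~\ref{sec:control} and~\ref{sec:robust} treat external control and noise, and Sec.~\ref{sec:conclusion} concludes. The lemmas are proved in the Appendixes.

\section{Preliminary}
\label{sec:prelim}

\subsection{Model and probe signal}

Let $G$ be a graph with $N$ spins and $N_b$ bonds, and let $D=2^N$. We write $\HH_G$ for the real vector space of Hamiltonians
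\begin{equation}
H=\sum_u \bh_u\cdot\bs_u+\sum_{\text{bonds }uw}\bs_u^TJ_{uw}\bs_w ,
\end{equation}
where $\bs_u=(X_u,Y_u,Z_u)^T$ and $J_{uw}=J_{wu}^T$ is any real $3\times3$ matrix. Its dimension is $3N+9N_b$. The subspace of field terms on a set $S$ of spins is $\FF_S$, and $\tau$ is the normalized trace. For a simple spectrum we use the eigenvalues $E_i$, the projectors $P_i=|i\rangle\langle i|$, the matrix elements $O_{ij}=\langle i|O|j\rangle$, and the Bloch vectors $\bn_u(i)=\langle i|\bs_u|i\rangle$.

Spin 1 is the probe, and we abbreviate $Z=Z_1$. The probe starts in the state $Z=+1$ and the other spins are maximally mixed. Measuring $Z$ at time $t$ gives
\begin{equation}
y_H(t)=\tau\big(e^{\ii Ht}Ze^{-\ii Ht}Z\big)=\frac1D\sum_{i,j}|Z_{ij}|^2e^{\ii(E_i-E_j)t}.
\label{eq:signal}
\end{equation}
We call $H$ and $H'$ \textit{equivalent} if
\begin{equation}
H'=\pm UHU^\dagger\quad\text{or}\quad H'=\pm UH^TU^\dagger ,
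\end{equation}
where $U$ combines single-spin rotations with a relabeling of the unmeasured spins, and $UZU^\dagger=\pm Z$. Equivalent Hamiltonians have the same signal. The continuous part of this symmetry has dimension $3N-2$, so the number of parameters left to identify is
\begin{equation}
d=9N_b+2 .
\end{equation}

\subsection{Generic Hamiltonians}

As in rigidity theory~\cite{Connelly}, we call parameters \textit{generic} if they are algebraically independent over $\mathbb Q$. This excludes only a set of measure zero. We use two standard facts~\cite{Lang}. First, at a generic point, the values of a family of algebraic functions have transcendence degree equal to the rank of their Jacobian. Second, there is a derivation $\partial$ of $\mathbb R$ taking any prescribed values on a list of generic parameters. We extend it to $\mathbb C$ by $\partial\ii=0$.

\textit{Specialization.} Suppose that the coefficients of a homogeneous linear system are rational functions, over $\mathbb Q$, of some parameters. A minor that is nonzero somewhere is nonzero at every generic point. We may thus bound the generic dimension of the solution space from above by choosing special parameters, or by taking a limit after rescaling equations and unknowns. This also applies to systems with one equation $f(i)=0$ for each eigenstate. For a simple spectrum they are equivalent to $\sum_iE_i^kf(i)=0$ for all $k\ge0$, and these sums are symmetric in the eigenvalues.

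\textit{Weak attachment.} Our main specialization adds a spin $v$ to a Hamiltonian $H_A$ with simple spectrum:
\begin{equation}
H=H_A+\epsilon\,\bs_v\cdot\Big(\bh_v+\sum_wJ_{vw}\bs_w\Big).
\end{equation}
In eigenstate $i$ of $H_A$, the new spin sees the effective field $\bb(i)=\bh_v+\sum_wJ_{vw}\bn_w(i)$. If no $\bb(i)$ vanishes, degenerate perturbation theory~\cite{Kato} gives
\begin{equation}
E_{i,\pm}=E_i\pm\epsilon|\bb(i)|+O(\epsilon^2),
\label{eq:attach}
\end{equation}
analytically in all parameters. The eigenstates tend to products of $|i\rangle$ with the states $\bn_v=\pm\bb(i)/|\bb(i)|$.

The next three lemmas are proved in Appendix~\ref{app:generic}. The first is related to the absence of resonances in generic local Hamiltonians~\cite{Lee}.

\begin{lemma}\label{lem:galois}
Let $G$ be connected and $H\in\HH_G$ generic. The spectrum is simple, and every permutation of the labels $i$ preserves all polynomial identities over $\mathbb Q(\ii)$ among the $E_i$ and the entries of $H$ and the $P_i$. In particular:

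(a) Let $f_i$ be $E_i$, or a fixed component of $\bn_u(i)$. If $\sum_ic_if_i=0$ with rational $c_i$, then all $c_i$ are equal.

(b) No $Z_{ij}$ vanishes.
\end{lemma}

In the next two lemmas, all polynomials have rational coefficients.

\begin{lemma}\label{lem:slice}
Let $S$ meet every component of a graph $G'$ with $N_b'$ bonds. Under rotations of the spins outside $S$, every orbit in $\HH_{G'}$ meets a fixed coordinate subspace of dimension $d'=9N_b'+3|S|$. The values of the invariant polynomials at any $H'\in\HH_{G'}$ have transcendence degree at most $d'$. If it equals $d'$, the orbit of $H'$ contains a generic point. For $S=\{1\}$, the same holds with $d'=9N_b'+2$ when rotations of the probe about $z$ are included.
\end{lemma}

\begin{lemma}[Virtual control]\label{lem:flow}
Let $H\in\HH_G$ be generic, let $H'\in\HH_{G'}$, and fix a group of spin rotations acting on $\HH_{G'}$. Primed polynomials are assumed invariant under this group. Suppose that $f_\alpha(H)=f'_\alpha(H')$ for a family of polynomials, and that the common kernel of the differentials $df'_\alpha$ at $H'$ is the tangent space of the orbit. Call a pair $(V,V')$ of affine vector fields with rational coefficients admissible if $V'$ commutes with the group and $(Vf_\alpha)(H)=(V'f'_\alpha)(H')$ for all $\alpha$. Then every polynomial identity $g(H)=g'(H')$ remains true after any finite sequence of flows of admissible pairs.
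\end{lemma}

\section{Identifiability test}
\label{sec:test}

We do not assume that the graph or the number of spins is known.

\begin{defi}
Let $G$ be connected. A competitor of $H\in\HH_G$ is any $H'\in\HH_{G'}$, generic or not, where $G'$ is connected, contains the probe, and has $N_b'\le N_b$ bonds. We call $H$ identifiable if every competitor with $y_{H'}=y_H$ is equivalent to $H$.
\end{defi}

The perturbations that leave the spectrum unchanged to first order form the space
\begin{equation}
\KK(H)=\{W\in\HH_G:\ \tau(WH^k)=0\text{ for all }k\}.
\end{equation}
It contains the infinitesimal rotations $\ii[\Xi,H]$, where $\Xi$ is a sum of field terms. For connected $G$, $N\ge2$, and generic $H$, these span $3N$ dimensions. Indeed, if the two-body part of $[\Xi,H]$ vanishes, the rotation generator on each spin $u$ commutes with $J_{uw}J_{uw}^T$. This matrix has distinct eigenvalues, so $\Xi=0$.

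\begin{defi}
A connected graph with $N\ge2$ is rigid if $\dim\KK(H)=3N$ for generic $H$.
\end{defi}

Equivalently, the map from $H$ to its spectrum has rank $9N_b$. This forces $N\ge6$. By specialization, one Hamiltonian at which the rank is attained proves rigidity.

Let $G$ be rigid, $H$ generic, and $H'$ a competitor with the same signal. We show in five steps that $H'$ is equivalent to $H$. Write $\bs=\bs_1$ and $\bn=\bn_1$, and use primes for quantities of $H'$. The vectors $\bn(i)$ span $\mathbb R^3$ by Lemma~\ref{lem:bloch} in Appendix~\ref{app:trees}.

\medskip\noindent\textbf{Step 1: The competitor is generic.}
By Lemma~\ref{lem:galois}, the $D(D-1)$ gaps $E_i-E_j$ with $i\ne j$ are distinct, and all occur in Eq.~(\ref{eq:signal}). The gaps and the $|Z_{ij}|^2$ are given by the poles and residues of the Laplace transform of $y_H$. Hence they are algebraic over the field generated by the Taylor coefficients of $y_H$. So are $E_i=D^{-1}\sum_j(E_i-E_j)$ and $Z_{ii}$, since $\sum_j|Z_{ij}|^2=1$.

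The map $H\mapsto(E_i,Z_{ii})$ has rank $d$. Indeed, only rotations preserve all $E_i$ to first order, and a rotation preserves all $Z_{ii}$ only if it fixes the $z$ axis of the probe. The Taylor coefficients thus have transcendence degree at least $d$. They are also invariant polynomials of $H'$. Lemma~\ref{lem:slice} gives $N_b'=N_b$ and allows us to take $H'$ generic.

\medskip\noindent\textbf{Step 2: The spectra agree.}
Lemma~\ref{lem:galois} now applies to both Hamiltonians, so they have the same gaps and $D'=D$. Each of the $D-1$ numbers $E'_k-E'_1$ with $k\neq1$ is a gap $E_a-E_b$, and so is the difference of any two of them. By Lemma~\ref{lem:galois}(a), any two share the index $a$ or the index $b$. Hence all share the same $a$, or all share the same $b$. Since both traces vanish, the spectra agree up to sign. Replacing $H'$ by $-H'$ if necessary, we have $E'_i=E_i$. This spectrum has transcendence degree $9N_b'$, so $G'$ is rigid too.

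Comparing amplitudes gives $|Z'_{ij}|=|Z_{ij}|$ for $i\ne j$, and therefore $Z'_{ii}=\pm Z_{ii}$. These signs are all equal, by $\sum_iZ'_{ii}=0$ and Lemma~\ref{lem:galois}(a). Conjugating $H'$ by $X_1$ if necessary, we have $Z'_{ii}=Z_{ii}$.

\medskip\noindent\textbf{Step 3: The other probe axes agree.}
Define real symmetric matrices $\Gamma_{ij}$ by $\Gamma_{ij}^{ab}=\mathrm{Re}(\sigma^a_{ij}\sigma^b_{ji})$. For $\Xi=X_1$ or $Y_1$, choose a derivation with $\partial H=\ii[\Xi,H]$. The formulas of first-order perturbation theory are algebraic, so $\partial E_i=0$ and $\partial P_i=\ii[\Xi,P_i]$. Writing $\ii[\bs,\Xi]=\Omega\bs$, we obtain
\begin{equation}
\partial\bn(i)=\Omega\,\bn(i),\qquad \partial\Gamma_{ij}=\Omega\Gamma_{ij}+\Gamma_{ij}\Omega^T .
\end{equation}
Since $\partial E'_i=0$, we have $\partial H'\in\KK(H')$, so $\partial H'$ is also a rotation. The primed quantities obey the same equations with some antisymmetric $\Omega'$.

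Applying both derivations to $n^z(i)=n'^z(i)$ shows that $\bn(i)=R\,\bn'(i)$ for a unique matrix $R$, whose third row is $(0,0,1)$. It follows that $\partial R=\Omega R-R\Omega'$. The difference $\Lambda_{ij}=R\Gamma'_{ij}R^T-\Gamma_{ij}$ therefore satisfies
\begin{equation}
\partial\Lambda_{ij}=\Omega\Lambda_{ij}+\Lambda_{ij}\Omega^T,\qquad \Lambda_{ij}^{zz}=0 .
\end{equation}
Differentiating once shows that the $xz$ and $yz$ entries vanish. Differentiating again gives $\Lambda_{ij}=0$. Since $\sum_j\Gamma_{ij}=\sum_j\Gamma'_{ij}=I$, the matrix $R$ is orthogonal. Transposing $H'$ if $\det R=-1$, and rotating the probe about $z$, we reach $R=I$.

\medskip\noindent\textbf{Step 4: All two-point functions agree.}
The imaginary parts of $\sigma^a_{ij}\sigma^b_{ji}$ form the vector $\bm\gamma_{ij}=\bs_{ij}\times\bs_{ji}/2\ii$. The Pauli algebra gives
\begin{equation}
\sum_{j\ne i}\bm\gamma_{ij}=\bn(i).
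\label{eq:sumrule}
\end{equation}
The matrix $\bm\gamma_{ij}\bm\gamma_{ij}^T$ is the adjugate of $\Gamma_{ij}$, so $\bm\gamma'_{ij}=\pm\bm\gamma_{ij}$. Suppose that, for some $i$, the set of $j$ with $\bm\gamma'_{ij}\ne\bm\gamma_{ij}$ is nonempty. By Eq.~(\ref{eq:sumrule}), the $\bm\gamma_{ij}$ sum to zero over this set. Averaging that identity over the permutations that fix $i$ gives $\bn(i)=0$, contrary to Lemma~\ref{lem:galois}. Thus
\begin{equation}
\tau\big[O(H+F)^kO'(H+F)^l\big]=\tau\big[O(H'+F)^kO'(H'+F)^l\big]
\label{eq:twopoint}
\end{equation}
holds at $F=0$, for all $k,l\ge0$ and all probe operators $O,O'$.

\medskip\noindent\textbf{Step 5: A virtual field.}
Apply Lemma~\ref{lem:flow} with the rotations of the unmeasured spins and the polynomials $\tau(H^k)$ and $\tau(\sigma^aH^k)$. The kernel condition holds because $G'$ is rigid and the $\bn'(i)$ span $\mathbb R^3$. The derivatives of these polynomials along $\sigma^b$ are sums of two-point functions, so the constant fields $V=V'=\sigma^b$ are admissible. Hence Eq.~(\ref{eq:twopoint}) holds for \textit{every} field $F$ on the probe. We conclude with the following lemma for $S=\{1\}$. It is proved in Appendix~\ref{app:peel}.

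\begin{lemma}\label{lem:peel}
Let $G$ and $G'$ be any graphs with $N_b'\le N_b$, sharing a set $S$ of spins that meets all their components. Let $H\in\HH_G$ be generic and $H'\in\HH_{G'}$. Suppose that Eq.~(\ref{eq:twopoint}) holds for all $k,l$, all $F\in\FF_S$, and all $O,O'$ acting on one and the same spin of $S$. Then $H'$ is obtained from $H$ by rotating and relabeling spins outside $S$.
\end{lemma}

This proves the following test.

\begin{result}\label{res:test}
On a rigid graph, every generic Hamiltonian is identifiable from the single signal $y_H(t)$, whichever spin is the probe.
\end{result}

\section{Number of sampling points}
\label{sec:points}

A generic signal contains $4^N-2^N+1$ distinct frequencies, including zero. ERA therefore needs $2(4^N-2^N+1)$ sampling points~\cite{SC}. Identification itself needs far fewer, as we now show with a dimension argument due to Sontag~\cite{Sontag}.

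Fix an identifiable $H$. There are finitely many competitor graphs, and by Lemma~\ref{lem:slice} each contributes a linear space of representatives of dimension at most $d$. The representatives with $y_{H'}\not\equiv y_H$ form an open set, which is a countable union of connected analytic manifolds. Choose one point $H'$ in each manifold. For all but countably many times $t_1$, every chosen point has $y_{H'}(t_1)\neq y_H(t_1)$. The representatives that match the first sample then lie in the zero sets of nonzero analytic functions. These sets are covered by countably many connected analytic submanifolds of smaller dimension. Repeating the argument, we find that none is left after $d+1$ samples. The exceptional tuples of times form a countable union of compact sets, which has measure zero by Fubini's theorem.

Conversely, fix $q<d$ times. Near almost every $H$, the map to the $q$ samples has constant rank. Its level sets there have dimension at least $3N+9N_b-q>3N-2$, which exceeds the dimension of an equivalence class.

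\begin{result}\label{res:points}
Let $H$ be generic on a rigid graph. For almost every choice of $9N_b+3$ times, every competitor that matches $y_H$ at those times is equivalent to $H$. Any fixed set of fewer than $9N_b+2$ times fails for almost every $H$.
\end{result}

For a chain of 18 spins this gives 156 sampling points, compared with more than $10^{11}$ for ERA.

\section{Examples: rigid spin networks}
\label{sec:examples}

We prove rigidity by adding one spin at a time. For a connected graph $A$, let $\chi(A)=\dim\KK(H_A)-3|A|$ at generic $H_A$. For $|A|\ge2$ this excess is nonnegative, and it vanishes exactly when $A$ is rigid.

Attach a spin $v$ weakly to a nonempty set $\NN\subseteq A$. Let $\LL_\NN$ be the space of affine polynomials in the variables $\bn_w$, $w\in\NN$, so that the effective field is an element $\bb\in\LL_\NN^3$. Differentiate the mean and the rescaled splitting of each pair in Eq.~(\ref{eq:attach}), and let $\epsilon\to0$. The generic dimension of $\KK$ on $A+v$ is then at most the dimension of the solutions $(W,\bl)$ of
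\begin{equation}
W_{ii}=0,\qquad \bb(i)\cdot\big[\bl(i)+\delta_W\bb(i)\big]=0\qquad\text{for all }i.
\label{eq:limit}
\end{equation}
Here $W$ is the variation of $H_A$, $\delta_W$ is the derivative along it, and $\bl\in\LL_\NN^3$ is the variation of the coefficients of $\bb$. For $W=0$ this becomes
\begin{equation}
\bb(i)\cdot\bl(i)=0\qquad\text{for all }i .
\label{eq:syz}
\end{equation}
The solutions $\bl=\mathbf c\times\bb$ with constant $\mathbf c$ rotate the new spin, and we call them \textit{trivial}. If there are no others, then $\chi(A+v)\le\chi(A)$.

\subsection{Chains and trees}

Let $\NN=\{u\}$ and write $\bb=J(\bn_u-\mathbf a)$ with $J$ invertible. The polynomials $\bb\cdot\bl$ are then the polynomials of degree at most two in $\bn_u$ that vanish at $\mathbf a$. Let $\rho$ be the number of independent conditions that the points $\bn_u(i)$ impose on the ten-dimensional space of all polynomials of degree at most two. For generic $\mathbf a$, Eq.~(\ref{eq:syz}) has rank $\min(9,\rho)$ in 12 unknowns. Hence
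\begin{equation}
\chi(A+v)\le\chi(A)+9-\min(9,\rho).
\end{equation}
Lemma~\ref{lem:bloch} gives $\rho\ge2,4,7,9$ for $|A|=1,2,3,4$, and $\rho=10$ for $|A|\ge5$. A single spin has $\chi=-1$. Every tree of five spins therefore has $\chi\le-1+7+5+2+0=13$, and further leaves never increase $\chi$.

Lemma~\ref{lem:drop} in Appendix~\ref{app:trees} shows that each further leaf strictly decreases $\chi$ as long as it is positive. Thirteen more spins are thus enough.

\begin{result}\label{res:tree}
Every tree with $N\ge18$ spins is rigid. Its generic Hamiltonians are identifiable from $9N-6$ sampling points.
\end{result}

\subsection{Rings and lattices}

To close loops we must attach a spin to several neighbors. Appendix~\ref{app:growth} proves the following.

\begin{lemma}\label{lem:growth}
Let $A$ be connected, with $H_A$ and $\bb$ generic. If $|A|\ge10|\NN|$ or $|\NN|\ge180$, then Eq.~(\ref{eq:syz}) has only trivial solutions.
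\end{lemma}

Under either condition, $A+v$ is rigid whenever $A$ is. We start from an induced tree and add the remaining spins, keeping the graph connected.

\begin{result}
A connected graph is rigid if it has an induced tree of $m\ge18$ spins and every other spin has degree at most $m/10$.
\end{result}

This covers rings with $N\ge21$. It also covers $L\times L$ square lattices with $L\ge9$, where the first row and the odd columns form the tree.

\subsection{All-to-all coupling}

Consider $H=\sum_u\omega_uZ_u+\epsilon\sum_{u<w}\bs_u^TJ_{uw}\bs_w$ with generic $\omega_u>0$. For small $\epsilon$ the levels are labeled by $z\in\{\pm1\}^N$. For a set $T$ of spins, put $\hat E(T)=D^{-1}\sum_zE(z)\prod_{u\in T}z_u$.

Energies of uncoupled components add. Each monomial in the perturbation series therefore involves a connected set of bonds, and it depends only on the $z_u$ of the spins they touch. Thus $\hat E(T)=\epsilon^{|T|-1}c_T+O(\epsilon^{|T|})$, where $c_T$ is a sum over the spanning trees of $T$, with each bond taken to first order.

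To first order, a leaf $v$ shifts the field on its neighbor $u$ by $z_vJ_{uv}\hat{\mathbf z}$. Let $\mathbf a_{uv}=(J_{uv}^{xz},J_{uv}^{yz})^T$, and let $J^\perp_{uw}$ be the transverse $2\times2$ block of $J_{uw}$. Expanding the length and the direction of the shifted fields gives $c_u=\omega_u$, $c_{uw}=J^{zz}_{uw}$, and
\begin{align}
c_{uvw}&=\frac{\mathbf a_{uv}\cdot\mathbf a_{uw}}{\omega_u}+\frac{\mathbf a_{vu}\cdot\mathbf a_{vw}}{\omega_v}+\frac{\mathbf a_{wu}\cdot\mathbf a_{wv}}{\omega_w},\label{eq:c3}\\
c_T&=\sum_{\text{paths }v\text{-}u\text{-}w\text{-}x}\frac{\mathbf a_{uv}^TJ^\perp_{uw}\mathbf a_{wx}}{\omega_u\omega_w}+(\text{terms without }J^\perp),\qquad|T|=4.\label{eq:c4}
\end{align}
The Jacobian of these coefficients is block triangular. We bound its rank for $N=182$.

The incidence graph of the projective plane of order 9 has 182 vertices, degree 10, and no cycle of length 3 or 4. Orient it along an Euler tour, so that five arcs leave each vertex. Give the arcs $u\to v$ leaving $u$ pairwise independent vectors $\mathbf a_{uv}$, and set all other $\mathbf a_{uv}$ to zero. Adjacency below refers to this auxiliary graph. Suppose that a variation $\delta\mathbf a$ preserves Eq.~(\ref{eq:c3}) for all triples.

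If $u$ and $w$ are not adjacent, at least four arcs $u\to v$ have $v$ not adjacent to $w$. These triples give $\mathbf a_{uv}\cdot\delta\mathbf a_{uw}=0$, so $\delta\mathbf a_{uw}=0$. If $w\to u$, the triples $w\to u\to v$ give the same conclusion, because $\delta\mathbf a_{wv}=0$ by the first case.

There remain the five vectors $\mathbf a_1,\dots,\mathbf a_5$ on the arcs leaving $u$, with $\delta(\mathbf a_k\cdot\mathbf a_l)=0$ for $k\ne l$. Define $\Omega$ by $\Omega^T\mathbf a_k=-\delta\mathbf a_k$ for $k=1,2$. Then $\delta\mathbf a_k=\Omega\mathbf a_k$ for $k=3,4,5$. The three equations among these last vectors force $\Omega+\Omega^T=0$. Only a common rotation survives at each vertex, so this block has rank $2N(N-1)-N$.

Finally, for any $u\ne w$, choose two arcs $u\to v$ and two arcs $w\to x$ whose four heads are distinct and differ from $u$ and $w$. For each set $\{v,u,w,x\}$, Eq.~(\ref{eq:c4}) has just one term containing $J^\perp$, since a second pair of disjoint arcs would close a 4-cycle. These four sets determine $J^\perp_{uw}$. The total rank is at least
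\begin{equation}
N+\binom N2+\big[2N(N-1)-N\big]+4\binom N2=9\binom N2 .
\end{equation}
Lemma~\ref{lem:growth} extends rigidity to all larger $N$.

\begin{result}\label{res:complete}
Every complete graph with $N\ge182$ spins is rigid.
\end{result}

\subsection{Arbitrary networks}

For every $r$, each sufficiently large connected graph contains a complete graph, a star, or a path on $r$ vertices as an induced subgraph~\cite[Prop.~9.4.1]{Diestel}. Take $r=1800$. This subgraph is rigid by Results~\ref{res:tree} and~\ref{res:complete}. Once $|A|\ge1800$, every nonempty $\NN$ satisfies one of the two conditions of Lemma~\ref{lem:growth}, so all remaining spins can be added. Together with Results~\ref{res:test} and~\ref{res:points}, this gives our main result.

\begin{result}\label{res:main}
All but finitely many connected graphs are rigid. On each of these graphs, and for every position of the probe, every generic two-body Hamiltonian is identifiable from $y_H$ at almost any $9N_b+3$ times.
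\end{result}

\section{Identifiability with external control}
\label{sec:control}

Rigidity served only to produce the other probe axes and the virtual field. It is not needed if the experiment supplies them. A static field on the probe has been used before as a spectroscopic marker~\cite{BA}. Here we assume access to
\begin{equation}
y^{ab}(t;F)=\tau\big(e^{\ii(H+F)t}\sigma_1^ae^{-\ii(H+F)t}\sigma_1^b\big)
\label{eq:biased}
\end{equation}
for $F$ in an open subset of $\FF_{\{1\}}$. The Taylor coefficients in $t$ are polynomials in $F$, so these data are then known for all $F$.

Let $G$ be any connected graph, $H$ generic, and $H'$ a competitor with the same data. For rational $F$, the Hamiltonian $H+F$ is generic. As in Step 1, its spectrum is algebraic over the Taylor coefficients. These spectra together have transcendence degree $9N_b+3$, by Lemma~\ref{lem:zeeman} in Appendix~\ref{app:driven}. Lemma~\ref{lem:slice} lets us take $H'$ generic.

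As in Step 2, the spectra of $H+F$ and $H'+F$ agree up to sign for each rational $F$. Each sign defines an algebraic set of fields, so one sign holds for all $F$. Reversing all couplings of $H'$ turns $H'+F$ into minus its time reverse. This preserves Eq.~(\ref{eq:biased}) and reverses the spectrum, so we may take the sign positive. The amplitudes give $\sigma^a_{ij}\sigma^b_{ji}$ for $i\ne j$, and Eq.~(\ref{eq:sumrule}) gives $\bn(i)$. Hence Eq.~(\ref{eq:twopoint}) holds for rational $F$, and so for all $F$. Lemma~\ref{lem:peel} applies.

\begin{result}
On every connected graph, the signals (\ref{eq:biased}) determine a generic Hamiltonian among its competitors, up to rotations and relabeling of the unmeasured spins and a common sign of all couplings.
\end{result}

\section{Robustness of the identification}
\label{sec:robust}

Let $H$ be generic on a rigid graph. By Step 1, the differentials of $y_H(t)$ with respect to $H$ span $d$ dimensions. They are analytic in $t$, so almost every choice of $d+1$ times gives a sample map of rank $d$ for which Result~\ref{res:points} also holds.

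Fix such times and a closed ball in $\HH_G$ containing $H$. Let $[H]$ be the set of Hamiltonians in $\HH_G$ equivalent to $H$. The differential of the sample map is injective in the directions normal to $[H]$. Away from $[H]$, compactness and Result~\ref{res:points} bound the mismatch from below. There is thus a constant $\kappa$ such that
\begin{equation}
\mathrm{dist}\big(H',[H]\big)\le\kappa\max_j|y_{H'}(t_j)-y_H(t_j)|
\end{equation}
throughout the ball. If each sample has error at most $\eta$, a best uniform fit in the ball lies within $2\kappa\eta$ of $[H]$. We have no bound on how $\kappa$ grows with $N$.

\section{Discussion and conclusions}
\label{sec:conclusion}

We have shown that single-probe identifiability is the typical behavior of large spin networks. It requires no free-fermion structure, translation invariance, thermal preparation, or control. The signal also fixes the number of spins and the graph, and the number of sampling points exceeds the number of identifiable parameters by only one.

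These results concern uniqueness, and they do not supply an efficient reconstruction algorithm. They apply to generic couplings. A symmetric model such as the Heisenberg chain is therefore covered only after an arbitrarily small random perturbation in $\HH_G$. Competitors with more bonds than the true network are not excluded. We also do not expect our size thresholds to be sharp, and the one implicit in Result~\ref{res:main} is very large. For any smaller graph, one Hamiltonian with $\dim\KK(H)=3N$ is enough to apply Result~\ref{res:test}.

Our proof establishes the infinitesimal form of the conjecture of Ref.~\cite{CPR} for large two-body networks. It uses the probe amplitudes in an essential way, so it does not decide whether the spectrum alone gives global uniqueness.

\appendix

\section{Properties of generic Hamiltonians}
\label{app:generic}

\subsection{Proof of Lemma~\ref{lem:galois}}

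Some uncoupled Hamiltonians $\sum_u\omega_uZ_u$ have simple spectrum, so a generic Hamiltonian on any graph does too. We must show that its characteristic polynomial has the full symmetric Galois group. It suffices to prove this for the monodromy group over complex parameters, which equals the Galois group over their field of rational functions~\cite{HarrisGalois}.

We first derive (a) and (b) from this property. Applying the transposition $(ij)$ to the relation in (a) gives $(c_i-c_j)(f_i-f_j)=0$. If two $f_i$ were equal, all would be, and they would vanish because their sum is zero. This is impossible, since $\tau(H^2)\ne0$ and $\tau(\sigma_u^aH)\ne0$. Part (a) gives $Z_{ii}\ne0$. If one off-diagonal $|Z_{ij}|^2=\mathrm{tr}(P_iZP_jZ)$ vanished, all would, and $Z$ would commute with $H$. This proves (b).

We now use induction on $N$. The complex Hamiltonians $\sum_u\omega_uZ_u$ with simple spectrum form a connected set, on which the levels $\sum_uz_u\omega_u$ are single valued. We may use any of them as a base point, with the same labels $z\in\{\pm1\}^N$.

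Fix $u$ and take $\omega_u$ very small. Perturb the rest of the system slightly to a generic Hamiltonian on $G-u$, and attach $u$ weakly. The levels stay in isolated pairs $(z',\pm)$, where $z'$ labels the eigenstates on $G-u$. Each pair is split by $\pm\epsilon\sqrt{(\bh_u+\bm\beta(z'))^2}+O(\epsilon^2)$, where $\bm\beta(z')=\sum_wJ_{uw}\bn_w(z')$.

Every component of $G-u$ contains a neighbor of $u$. By induction and (a), the Bloch vector of that neighbor distinguishes the eigenstates of the component. For generic $J_{uw}$ the vectors $\bm\beta(z')$ are therefore distinct, and so are the irreducible quadrics $(\bh_u+\bm\beta(z'))^2=0$. Move $\bh_u\in\mathbb C^3$ along a loop that encircles just one quadric. For small $\epsilon$ this exchanges the corresponding pair and no other. We obtain the transpositions along all edges of the cube $\{\pm1\}^N$, and these generate the symmetric group. \qed

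\subsection{Proof of Lemma~\ref{lem:slice}}

Choose a spanning forest rooted at $S$. Moving outward, rotate each spin outside $S$ to make its coupling matrix to its parent triangular. This sets three coordinates per spin to zero. If probe rotations about $z$ are allowed, first use them to set $h_1^y=0$. This defines the coordinate subspace, and we may assume that $H'$ lies in it.

The invariants are polynomials in the $d'$ remaining coordinates, which proves the bound. If the bound is attained, these coordinates are algebraically independent. Let $P$ be a nonzero polynomial on $\HH_{G'}$. Rotations with rational entries are dense, so for one such rotation $g$ the polynomial $P\circ g$ is nonzero on the subspace. Hence $P(gH')\ne0$. By analyticity this holds for almost every rotation $g$. There are only countably many $P$, so almost every $gH'$ is generic. \qed

\subsection{Proof of Lemma~\ref{lem:flow}}

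Let $\mathcal I$ be the set of polynomials on $\HH_G\times\HH_{G'}$ that are invariant in the second argument and vanish at $(H,H')$. For an admissible pair, choose a derivation with $\partial H=V(H)$. Then
\begin{equation}
df'_\alpha(\partial H')=\partial[f_\alpha(H)]=(Vf_\alpha)(H)=df'_\alpha\big(V'(H')\big).
\end{equation}
Thus $\partial H'-V'(H')$ is tangent to the orbit. For $P\in\mathcal I$ it follows that
\begin{equation}
0=\partial[P(H,H')]=\big((V+V')P\big)(H,H').
\end{equation}
The polynomial $(V+V')P$ is again invariant, so it belongs to $\mathcal I$. At any common zero of $\mathcal I$, all derivatives of $P$ along the flow therefore vanish. The flow is analytic in time, so it preserves the common zero set of $\mathcal I$. Compositions of such flows do too, and $g-g'\in\mathcal I$. \qed

\section{Networks driven by static fields}
\label{app:driven}

A \textit{driven network} has additional classical vertices, called controls. Control $j$ carries a free vector $\mathbf x_j\in\mathbb R^3$, and
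\begin{equation}
H(x)=H+\sum_{j,w}\mathbf x_j^TJ_{jw}\bs_w ,
\end{equation}
where $w$ runs over the spins adjacent to $j$. We require every spin to be joined to some control by a path. The network is generic if $H$ and the $J_{jw}$ are jointly generic. An arbitrary field on one spin corresponds to a control adjacent to that spin alone. A \textit{sample} is an eigenstate of some $H(x)$ with simple spectrum. For a control we set $\bn_j=\mathbf x_j$.

\begin{lemma}\label{lem:surface}
In a generic driven network, let $\NN$ be a nonempty set of spins or controls, and let $\bb\in\LL_\NN^3$ be generic. If $\bl\in\LL_\NN^3$ and $\bb\cdot\bl$ vanishes on all samples, then $\bl$ is trivial.
\end{lemma}

\begin{proof}
We specialize. Choose a spanning forest rooted at the controls. Attach each spin $v$ weakly after its parent $p$, with effective field $\mathbf a_v+\bn_p$. In the limit the samples are
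\begin{equation}
\bn_v=\pm(\mathbf a_v+\bn_p)\big/\sqrt{(\mathbf a_v+\bn_p)^2},
\end{equation}
with all choices of signs. Each $\bn_p$ is Zariski dense in $\mathbb C^3$ or in the complex unit sphere.

For $\mathbf a_v=(0,0,s)$ with $s>1$, the radicands vanish simply on distinct irreducible divisors. They therefore define distinct quadratic extensions of $\mathbb C(\bn_p)$. A finitely generated extension of $\mathbb C(\bn_p)$ contains only finitely many of these. We can thus choose $\mathbf a_v$ so that the radicand is not a square in the field generated by $x$ and the earlier square roots. With these choices, the Zariski closure of the samples is irreducible.

This closure lies in no hyperplane. The controls alone obey no affine relation. If $v$ is the last spin in such a relation, with coefficient $\mathbf c$, reversing its square root gives $\mathbf c\cdot(\mathbf a_v+\bn_p)=0$, so $\mathbf c=0$. Projecting onto $\NN$ thus gives an irreducible projective variety $\Sigma\subseteq\mathbb P^{3|\NN|}$ of dimension at least two that spans the ambient space.

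We finish by a slicing argument, similar to those used for sums of squares~\cite{BSV}. A general hyperplane section of an irreducible spanning variety of positive dimension spans the hyperplane, and it is irreducible if the variety has dimension at least two~\cite[Prop.~18.10]{Harris}. Hence $\Sigma\cap\{b^1=b^2=0\}$ spans $\{b^1=b^2=0\}$. The generic form $b^3$ vanishes on none of its components. So $\ell^3$ vanishes on this section and is a combination of $b^1$ and $b^2$. By symmetry, $\bl=C\bb$ for a constant matrix $C$. Since $\dim\Sigma\ge2$, the map $(b^1:b^2:b^3)$ has dense image in $\mathbb P^2$. Therefore $\bb^TC\bb=0$ forces $C$ to be antisymmetric.
\end{proof}

\begin{lemma}\label{lem:zeeman}
In a generic driven network, $W\in\HH_G$ satisfies $\tau(WH(x)^k)=0$ for all $x$ and $k$ exactly when $W=\ii[\Xi,H]$, with $\Xi$ a field on the spins adjacent to no control.
\end{lemma}

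\begin{proof}
These rotations are solutions, and they span three dimensions per such spin. We prove the matching upper bound by induction. Order the spins so that each is adjacent to a control or to an earlier spin. Attach the last spin $v$ weakly, including its couplings to controls in $\bb$.

Split $W$ into a part $W_A$ on the earlier spins and a part acting on $v$, described by $\bl$. In the limit, every sample $i$ of the earlier network gives $(W_A)_{ii}\pm\bb(i)\cdot\bl(i)/|\bb(i)|=0$. Thus $W_A$ solves the smaller problem, and $\bl=\mathbf c\times\bb$ by Lemma~\ref{lem:surface}. If $v$ is adjacent to a control $j$, then $\mathbf c=0$, because $\bl$ does not depend on $\mathbf x_j$ and $J_{jv}$ is invertible.
\end{proof}

The next lemma uses spare spins in place of controls. Fix $\NN\subseteq A$. Consider a linear system stating that a polynomial in the Bloch vectors of $\NN$, linear in the unknowns, vanishes on every eigenstate. Any auxiliary coefficients are taken generic. For $\NN\subseteq C\subseteq A$, let $\mathcal R_C$ be its solution space for a generic Hamiltonian $H_C$ on the subgraph induced by $C$.

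\begin{lemma}\label{lem:spare}
Adding a spin to $C$ never increases $\dim\mathcal R_C$. If no spin of $A\setminus C$ decreases it, the elements of $\mathcal R_C$ remain solutions on all samples obtained by adding fields to the spins of $C$ that have neighbors in $A\setminus C$.
\end{lemma}

\begin{proof}
Leaving the new spin uncoupled proves the first claim. Now let $w\notin C$ be adjacent to $p\in C$, and let $F$ be a rational field on $p$. Specialize to $H_C+\frac12(1+Z_w)(\lambda+F)$ with $\lambda$ large. Its eigenstates are those of $H_C$ together with those of $H_C+F$. If the dimension does not drop, every solution for $H_C$ is a solution for $H_C+F$. The latter is again generic, so we can repeat the argument at the other boundary spins. Real fields follow by continuity.
\end{proof}

\section{Proof of Lemma~\ref{lem:peel}}
\label{app:peel}

We use induction on the number of spins, the empty case being trivial. By Lemma~\ref{lem:zeeman}, the coefficients of $\tau[(H+F)^k]$, viewed as polynomials in $F\in\FF_S$, have transcendence degree $9N_b+3|S|$. By Lemma~\ref{lem:slice}, $H'$ is generic up to rotations outside $S$. The conclusion of Lemma~\ref{lem:zeeman} is covariant under rotations, so we can use it for $H'$ and its subnetworks.

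Fix $u\in S$ and write
\begin{equation}
H=B_0+\bh_u\cdot\bs_u+\sum_{a=1}^3\sigma_u^aB_a,\qquad \mathbf B=\sum_{w\in\NN}J_{uw}\bs_w ,
\end{equation}
where $\NN$ is the set of neighbors of $u$ and $B_0\in\HH_{G-u}$. The part of $\tau[(H+F)^2]$ linear in $F$ gives $\bh'_u=\bh_u$. The part of $\tau[(H+F)^3]$ quadratic in $F$ gives $J'_{uw}=J_{uw}$ for $w\in S$.

\subsection{Changing the operators on the driven spin}

Let $\sigma^0=1$. For any operator $K=\sum_{\mu=0}^3\sigma_u^\mu K_\mu$ with $K_\mu$ acting off $u$, we have $K_a=\frac14\sum_\nu\sigma_u^\nu\sigma_u^aK\sigma_u^\nu$. Taking $K=H+F$ shows that $\tau[\sigma_u^\mu B_a(H+F)^k]$ is determined by $\bh_u$, $F$, and the traces in Eq.~(\ref{eq:twopoint}).

Apply Lemma~\ref{lem:flow} with the rotations outside $S$ and the coefficients of $\tau[(H+F)^k]$. The kernel condition is Lemma~\ref{lem:zeeman}, and we have just seen that the linear fields $V=\sigma_u^\mu B_a$, $V'=\sigma_u^\mu B'_a$ are admissible. Their flows replace $(\sigma^1_u,\sigma^2_u,\sigma^3_u)$ in the coupling term by any triple in an open set of Hermitian $2\times2$ matrices. Equation~(\ref{eq:twopoint}) is polynomial in this triple, so it holds for
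\begin{equation}
H(M)=B_0+\sum_aM_a\otimes B_a,\qquad H'(M)=B'_0+\sum_aM_a\otimes B'_a ,
\label{eq:HM}
\end{equation}
with arbitrary complex $M_a$. We have absorbed $\bh_u$ into $F$.

Choose $M_a=\mathrm{diag}(x_a,m_a)$, $O=|0\rangle\langle1|_u$, and $O'=O^\dagger$. The terms of highest degree in $\mathbf m$ give
\begin{equation}
\tau\big[(\mathbf m\cdot\mathbf B)^k(B_0+F+\mathbf x\cdot\mathbf B)^l\big]=\tau\big[(\mathbf m\cdot\mathbf B')^k(B'_0+F+\mathbf x\cdot\mathbf B')^l\big]
\label{eq:overlap}
\end{equation}
for all $F\in\FF_{S\setminus u}$.

\subsection{Separating the neighbors}

Setting $l=0$ shows that $\tau(e^{\ii t\mathbf m\cdot\mathbf B})=\prod_w\cos(t|J_{uw}^T\mathbf m|)$ is the same for both systems. No Taylor coefficient of $\log\cos t$ of positive even order vanishes. The power sums of the forms $\mathbf m^TJ_{uw}J_{uw}^T\mathbf m$ therefore agree, and so do the polynomials $\prod_w(1-s\,\mathbf m^TJ_{uw}J_{uw}^T\mathbf m)$. Unique factorization lets us relabel the neighbors outside $S$ so that $J'_{uw}=J_{uw}R_w$ with $R_w\in O(3)$.

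For $M_a=s\sigma^a$, the $s^3$ coefficient of $\tau[H(M)^3]$ is $-6\sum_w\det J_{uw}$. These determinants are algebraically independent, so every $\det R_w=1$. After rotating these spins, we have $\mathbf B'=\mathbf B$.

For rational $\mathbf m\ne0$, the operator $\mathbf m\cdot\mathbf B$ has simple spectrum on the spins of $\NN$. Each of its commuting terms $\mathbf m^TJ_{uw}\bs_w$ is thus a polynomial in it. Since $J_{uw}$ is invertible, Eq.~(\ref{eq:overlap}) gives
\begin{equation}
\tau\big[\sigma_w^b(B_0+F+\mathbf x\cdot\mathbf B)^l\big]=\tau\big[\sigma_w^b(B'_0+F+\mathbf x\cdot\mathbf B)^l\big],\qquad w\in\NN .
\label{eq:static}
\end{equation}

\subsection{Passing the field to the neighbors}

Apply Lemma~\ref{lem:flow} again, now with the rotations outside $S\cup\NN$. As polynomials take the entries of $\bh_u$ and $J_{uw}$, and the coefficients of $\tau[(B_0+F+\mathbf x\cdot\mathbf B)^k]$ in $\mathbf x$ and $F\in\FF_{S\setminus u}$. The kernel condition is Lemma~\ref{lem:zeeman} on $G'-u$, with $u$ replaced by a control. By Eq.~(\ref{eq:static}), the constant fields $V=V'=\sigma_u^a\sigma_w^b$ with $w\in\NN$ are admissible. Hence Eq.~(\ref{eq:twopoint}) holds for the pair (\ref{eq:HM}) with \textit{arbitrary} $B_a=B'_a\in\FF_\NN$.

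Put $S^*=(S\setminus u)\cup\NN$. With $M_3=1$, the operator $B_3$ supplies any field on $\NN$. We thus obtain $K=B_0+F$ and $K'=B'_0+F$ for any $F\in\FF_{S^*}$. Taking $M_1=M_2=0$ shows that their two-point functions agree on each spin of $S\setminus u$.

For a spin in $\NN$, take $M_1=|0\rangle\langle1|$, $M_2=|1\rangle\langle0|$, and the field $\lambda Z_u$. All normalized power traces of
\begin{equation}
\tilde K=\begin{pmatrix}K+\lambda&B_1\\B_2&K-\lambda\end{pmatrix}
\end{equation}
are unchanged when $K$ is replaced by $K'$. The part of $\tau[\log(\zeta-\tilde K)]$ bilinear in $B_1$ and $B_2$ is
\begin{equation}
-\tfrac12\tau\big[B_1(\zeta+\lambda-K)^{-1}B_2(\zeta-\lambda-K)^{-1}\big].
\end{equation}
It determines every $\tau(B_1K^kB_2K^l)$. The traces $\tau(B_1K^k)$ are derivatives of $\tau(K^{k+1})$ with respect to $F$.

Thus $B_0$ and $B'_0$ satisfy the hypotheses of the lemma with $S^*$. This set meets all components of $G-u$ and $G'-u$, and both graphs have lost equally many bonds. By induction, $B_0$ and $B'_0$ are related by rotations and a relabeling outside $S^*$. These leave $\mathbf B$ fixed, so they also relate $H$ and $H'$. \qed

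\section{Attaching a leaf}
\label{app:trees}

\begin{lemma}\label{lem:bloch}
Let $A$ be connected with $m$ spins, let $u\in A$, and let $H_A$ be generic.

(a) The vectors $\bn_u(i)$ span at least $\min(3,m)$ dimensions. If $m\ge4$, they still span $\mathbb R^3$ when $\bh_u$ is set to zero.

(b) We have $\rho\ge2,4,7,9$ for $m=1,2,3,4$, and $\rho=10$ for $m\ge5$.
\end{lemma}

\begin{proof}
Root a spanning tree at $u$, and attach each spin weakly after all its children. In the limit, $\bn_u=\pm\bb/|\bb|$ with $\bb=\bh_u+\bm\beta$. Here $\bm\beta=\sum_wJ_{uw}\bn_w$, and the children $w$ vary independently. By induction, $\bm\beta$ ranges over a centrally symmetric set spanning $\min(3,m-1)$ dimensions. This proves (a).

The limiting points lie on the unit sphere and come in opposite pairs. So $\rho$ is at least $\min(3,m)$ plus the number of conditions that the vectors $\bh_u\pm\bm\beta$ impose on quadratic forms. This number is $1,2,4$ for $m=1,2,3$. For $m=4$, take three independent vectors $\bm\beta_k$. A form vanishing at all $\bh_u\pm\bm\beta_k$ has $\bh_u$ in its kernel. It then vanishes on three distinct lines in the plane $\mathbb R^3/\mathbb R\bh_u$, so it is zero. This gives six conditions.

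For $m\ge5$, choose a connected set $C\ni u$ of four spins. The polynomials of degree at most two that vanish at its $\bn_u(i)$ span at most one dimension. By Lemma~\ref{lem:spare}, it suffices to show that none but zero vanishes on all samples when a spin $p\in C$ is driven.

Choose a neighbor $u'\in C$ of $u$ and a shortest path from $p$ to $\{u,u'\}$. Weak attachments along this path deliver an arbitrary unit field $\mathbf e$ to one spin of the pair. Couple the pair, at the scale of that field, by $\bs_u\cdot\bs_{u'}$, and leave the other spins uncoupled. The four eigenstates of the pair have $\bn_u=\pm\mathbf e$ and $\bn_u=\pm\mathbf e/\sqrt5$. No quadric contains two concentric spheres.
\end{proof}

\begin{lemma}\label{lem:drop}
Let $A$ be connected with at least five spins, and attach $v$ to a single spin $u\in A$. If $\chi(A+v)\ge\chi(A)$, then $A$ is rigid.
\end{lemma}

\begin{proof}
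Write $H=H_A$ and $\bn=\bn_u$, and let $W\in\KK(H)$.

\textit{(i) The Bloch vectors vary linearly.} Since $\rho=10$, Eq.~(\ref{eq:syz}) has only trivial solutions for $\bb=J(\bn-\mathbf a)$ with $J$ invertible. By the hypothesis, $W$ must then extend to a solution of Eq.~(\ref{eq:limit}), for all such $J$ and all $\mathbf a$ different from the $\bn(i)$.

Put $\bm\eta=\delta_W\bn$. The function $(\bn-\mathbf a)^TJ^TJ\bm\eta$ on the eigenstates is therefore given by a unique polynomial in $\bn$ of degree at most two, and this polynomial vanishes at $\mathbf a$. This property is linear in $J^TJ$, so it holds for each $(n^c-a^c)\eta^c$. Varying $\mathbf a$ gives $\eta^c=p(\bn)$ and $n^c\eta^c=q(\bn)$, where $p$ and $q$ have degree at most two and $q(\mathbf a)=a^cp(\mathbf a)$ identically. Hence $p$ is affine. Both $\bn$ and $\bm\eta$ sum to zero over the eigenstates, so
\begin{equation}
\delta_W\bn(i)=L_W\bn(i)
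\label{eq:linear}
\end{equation}
for some matrix $L_W$. This holds at every generic Hamiltonian. By continuity it holds on a neighborhood of $H$ in which $\dim\KK$ is constant and the $\bn(i)$ span $\mathbb R^3$.

\textit{(ii) The perturbation persists when the field changes.} Let $H_\bh=H_0+\bh\cdot\bs_u$, where $H_0$ is $H$ without its field on $u$. Take a smooth family $W(\bh)\in\KK(H_\bh)$ near $\bh=\bh_u$, and differentiate $W(\bh)_{ii}=0$. Symmetry of the second derivatives of $E_i$ and Eq.~(\ref{eq:linear}) give
\begin{equation}
\frac{\partial W}{\partial h^a}+(L_W\bs_u)^a\in\KK(H_\bh).
\end{equation}
The direct sum $\KK(H_\bh)\oplus\FF_{\{u\}}$ is thus closed under differentiation, so it is locally constant.

Let $W_0$ be our original $W$ without its field on $u$. For $\bh$ near $\bh_u$, there is a unique $\bm\xi(\bh)$ with $W_0+\bm\xi\cdot\bs_u\in\KK(H_\bh)$. Equivalently,
\begin{equation}
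\bm\xi\cdot\mathbf g_k=-\tau(W_0H_\bh^k),\qquad\mathbf g_k=\tau(\bs_uH_\bh^k),\qquad k\ge1 .
\label{eq:xi}
\end{equation}
By Cramer's rule $\bm\xi$ is a rational function of $\bh$.

\textit{(iii) The function $\bm\xi$ is affine.} With $Q=\sum_wJ_{uw}J_{uw}^T$, the Pauli trace rules give
\begin{equation}
\mathbf g_1=\bh,\qquad\mathbf g_2=2\sum_wJ_{uw}\bh_w,\qquad\mathbf g_3=(\bh^2+c)\bh+2Q\bh+\mathbf g,
\end{equation}
where $c$ and $\mathbf g$ do not depend on $\bh$. For $k=1,2,3$, the right side of Eq.~(\ref{eq:xi}) has degree at most $k-1$ in $\bh$. The products of $\bm\xi$ with $\bh$, $\mathbf g_2$, and $2Q\bh+\mathbf g$ thus have degrees at most 0, 1, and 2. Solving for $\bm\xi$ gives
\begin{equation}
\bm\xi=\mathbf p/\Delta,\qquad\deg\mathbf p\le3,\qquad\Delta=\det(\bh,\ \mathbf g_2,\ 2Q\bh+\mathbf g).
\end{equation}
In the eigenbasis of $Q$, the quadratic part of $\Delta$ contains no squares. Its three mixed terms have coefficients $\pm2g_2^a(Q_b-Q_c)$, which are nonzero for generic $H$. This quadratic part is nondegenerate, so $\Delta$ is irreducible.

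By Lemma~\ref{lem:bloch}(a), some three $\mathbf g_k$ are independent at $\bh=0$. They give a second formula for $\bm\xi$, with a denominator that is nonzero there. Since $\Delta(0)=0$, that denominator is coprime to $\Delta$. Hence $\Delta$ divides $\mathbf p$, and $\bm\xi$ is affine.

\textit{(iv) The perturbation is a rotation.} Since $\bm\xi\cdot\bh$ is constant, $\bm\xi=\Omega\bh$ with $\Omega$ antisymmetric. Thus $\bm\xi\cdot\bs_u=\ii[\Xi,\bh\cdot\bs_u]$ for a fixed $\Xi\in\FF_{\{u\}}$. Subtracting $\ii[\Xi,H_\bh]$ shows that $W_0-\ii[\Xi,H_0]\in\KK(H_\bh)$ for all $\bh$. By Lemma~\ref{lem:zeeman}, this operator equals $\ii[\Xi',H]$ for a field $\Xi'$ on the other spins. Therefore $W=\ii[\Xi+\Xi',H]$.
\end{proof}

\section{Proof of Lemma~\ref{lem:growth}}
\label{app:growth}

\subsection{The case $|A|\ge10|\NN|$}

Apply Lemma~\ref{lem:spare} to Eq.~(\ref{eq:syz}), starting from $C=\NN$. Initially $\dim\mathcal R_C\le9|\NN|+3$. Suppose that $C\ne A$ and that no added spin decreases this dimension. Since $A$ is connected, every component of $C$ has a boundary spin, so fields on the boundary make $C$ a driven network. Lemmas~\ref{lem:surface} and~\ref{lem:spare} then give $\dim\mathcal R_C=3$. We therefore reach dimension three after at most $9|\NN|$ additions, and $A$ has that many spare spins.

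\subsection{The case $|\NN|\ge180$}

This case uses Result~\ref{res:tree}, whose proof does not depend on Lemma~\ref{lem:growth}. Start from a connected set $C$ containing exactly 18 spins of $\NN$. Add the other spins of $A$ one at a time, keeping $C$ connected. Here $\mathcal R_C$ denotes the generic solution space of Eq.~(\ref{eq:syz}) for $\NN\cap C$. Its initial dimension is at most $165$, and spins outside $\NN$ do not increase it. At least 162 spins of $\NN$ remain to be added. It suffices to show that none increases the dimension, and that each decreases it unless it is already three.

First, no nonzero element of $\LL_C$ vanishes on all eigenstates. Summing over the eigenstates would show that its constant term is zero, and the rest would give a pure field in $\KK$. This is impossible on a spanning tree of $C$, which is rigid, and hence on $C$ by specialization.

Next, fix $p\in C$. We claim that the twelve products of $b^1,b^2,b^3$ with $1,n_p^x,n_p^y,n_p^z$ are independent functions on the eigenstates. By the previous paragraph, the values of $\bb$ can be prescribed freely on some twelve eigenstates. Also, $1,n_p^x,n_p^y,n_p^z$ are independent on some four eigenstates, and so on any four by Lemma~\ref{lem:galois}. Split the twelve into three groups of four, and let $\bb$ be the $a$th coordinate vector on group $a$. This proves the claim by specialization. The same freedom shows that the six products $b^ab^c$ are independent.

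Now add $w\in\NN$, adjacent to $p\in C$. Attach it weakly with effective field $\bm\beta=(1,n_p^x,n_p^y)^T$, or with either of the other two pairs of components of $\bn_p$. Specialize the new coefficient vector to $\bb+sK\bn_w$ and write the unknown as $\bl+sM\bn_w$, where $K$ and $M$ are $3\times3$ matrices. Separating the parts even and odd in $\bn_w$ and letting $s\to0$ gives
\begin{equation}
\bl\in\mathcal R_C,\qquad\bl\cdot K\bm\beta+\bb\cdot M\bm\beta=0 .
\end{equation}
By the claim, $\bl$ determines $M$, so the dimension does not increase.

If it does not decrease, a solution $M$ exists for every $\bl\in\mathcal R_C$, every $K$, and all three choices of $\bm\beta$. Take $K\bm\beta$ to be a constant coordinate vector. Each $\ell^a$ then lies in the span of the products $b^c\beta^k$ for all three choices. By the claim, these three spans intersect in the span of the $b^c$. Hence $\bl=\Omega\bb$ for a constant matrix $\Omega$, which is antisymmetric because the $b^ab^c$ are independent. Every solution is thus trivial. \qed

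\end{document}
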